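\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{{\mathcal X}}
\newcommand{\LB}{{\mathcal L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\tL}{\widetilde{\Lambda}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Lagrangian fibrations via two-parameter families]
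{Lagrangian fibrations of manifolds of $K3^{[n]}$-type via two-parameter families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nef line bundle with primitive isotropic first Chern class on a compact K\"ahler manifold $X$ of $K3^{[n]}$-type. Markman proved, under a genericity hypothesis later removed by Matsushita, that $|L|$ is base point free and defines a Lagrangian fibration over $\PP^n$. We give a short proof, which needs no genericity hypothesis and treats projective and non-projective $X$ together. We deform $(X,L)$ over a surface, every curve of which contains a point where the pair is bimeromorphic to a Beauville--Mukai system. The relative section ring is then a polynomial algebra, and a negativity argument shows that its generators have no common zero on $X$. We use no abundance theorem and no result on deformations of Lagrangian fibrations.
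\end{abstract}

\maketitle

\tableofcontents

%**********************************************************************
\section{Introduction}
%**********************************************************************

Let $X$ be a compact K\"ahler manifold with trivial fundamental group. One calls $X$ {\em irreducible holomorphic symplectic} when its holomorphic $2$-forms are the scalar multiples of a single symplectic form. The group $H^2(X,\ZZ)$ is then a lattice under the {\em Beauville--Bogomolov--Fujiki pairing} $(\bullet,\bullet)$. Examples are the Hilbert schemes of $n$ points on $K3$ surfaces and their K\"ahler deformations, the manifolds of {\em $K3^{[n]}$-type} \cite{beauville}. A real $(1,1)$-class is {\em nef} if it is a limit of K\"ahler classes, and a line bundle is nef if its first Chern class is.

\begin{defi}
\label{def-induces}
Suppose that $\dim X=2n$. A line bundle $L$ on $X$ {\em induces a Lagrangian fibration} if $h^0(X,L)=n+1$, the sections of $L$ have no common zero, and the general fiber of the resulting morphism $X\rightarrow |L|^*\cong\PP^n$ is connected and Lagrangian.
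\end{defi}

\begin{thm}
\label{thm-main}
On a manifold $X$ of $K3^{[n]}$-type, every nef line bundle $L$ with primitive and isotropic first Chern class induces a Lagrangian fibration.
\end{thm}

Markman proved this for {\em non-special} $X$, that is, when $H^{2,0}(X)\oplus H^{0,2}(X)$ contains no non-zero integral class \cite[Theorem 1.3]{markman-lagrangian}. A theorem of Matsushita removes that restriction \cite{matsushita-isotropic}, \cite[Remark 1.8]{markman-lagrangian}. Our contribution is a simpler proof, which is completed in section \ref{sec-proof}. The case $n=1$ is classical (Remark \ref{rem-K3}), and elsewhere we assume $n\geq 2$.

We quote two substantial results, both of which are also used in \cite{markman-lagrangian}: the Torelli theorem for manifolds of $K3^{[n]}$-type, and the description of the second cohomology of a moduli space of sheaves on a $K3$ surface. They are stated in section \ref{sec-background}. The rest of the argument uses standard facts on $K3$ surfaces, deformations and complex spaces, and it has three parts.
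\begin{enumerate}
\item
We deform $(X,L)$ to a family $\pi:\X\rightarrow T$ with a line bundle $\LB$, where $T$ is a ball of dimension {\em two}. Every curve in $T$ contains a point over which the pair is bimeromorphic to a Beauville--Mukai system. At such a point the section ring is a polynomial ring in $n+1$ variables (Lemmas \ref{lemma-density} and \ref{lemma-section-ring}).
\item
The sheaves $\pi_*\LB^k$ are reflexive, hence locally free because $T$ is a surface. The locus where $\Sym^k\pi_*\LB\rightarrow\pi_*\LB^k$ is not an isomorphism is therefore a curve or empty. It avoids the points found above, so it is empty (Proposition \ref{prop-polynomial}).
\item
We obtain $n+1$ sections of $\LB$ which freely generate the relative section ring. Since $L$ is nef and isotropic, they have no common zero on $X$ (Proposition \ref{prop-free}).
\end{enumerate}

Markushevich and Sawon constructed fibrations on Hilbert schemes \cite{markushevich,sawon}, and Bayer and Macr\`{\i} treated moduli spaces of sheaves by wall-crossing \cite{bayer-macri}. Markman's proof combines the openness of the locus of Lagrangian fibrations \cite{matsushita-deformations} with the density of certain monodromy orbits, and non-speciality is needed for this density. It produces a fibration on a bimeromorphic model of $X$. The fibration is carried over to $X$ by means of \cite{COP} if $X$ is not projective. If $X$ is projective, he uses the reflection group of the prime exceptional divisors and Kawamata's semi-ampleness criterion \cite{kawamata}.

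The shortest earlier route to Theorem \ref{thm-main} known to us is the one in \cite[Remark 1.8]{markman-lagrangian}. One classifies the pairs $(X,L)$ up to deformation, finds a Beauville--Mukai system in each class, and applies the deformation invariance theorem of \cite{matsushita-isotropic}. The first two steps already need the results of section \ref{sec-background}. The third rests on the isomorphism $R^1f_*\OO_X\cong\Omega^1_{\PP^n}$ for a Lagrangian fibration $f$, on Nakayama's local freeness theorem for higher direct images, on the projectivity criterion, and again on Kawamata's criterion. The proof below invokes none of these four theorems, and it needs no classification of isotropic classes. On the other hand, Matsushita's theorem holds in every deformation type, while part (1) above uses the Mukai lattice.

Soldatenkov and Verbitsky proved that semi-ampleness of a nef isotropic line bundle is deformation invariant, using openness and the K\"ahler property of degenerate twistor deformations \cite{SV}. Proofs of semi-ampleness in all deformation types have recently been given by Engel and Mauri \cite{engel-mauri}, who use \cite{SV} and the metric SYZ conjecture, and by OpenAI \cite{openai-syz}. To deduce Theorem \ref{thm-main} from these results one must still identify the base with $\PP^n$ (see \cite{openai-base}) and $L$ with the pullback of $\OO(1)$.

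Several ideas below are borrowed. The moduli space attached to a period in Lemma \ref{lemma-section-ring} is Markman's \cite[Sec. 5.1]{markman-lagrangian}. Lemma \ref{lemma-density} is a variant of the usual density argument for Noether--Lefschetz loci, as in \cite{oguiso}. Proposition \ref{prop-free} is a relative K\"ahler form of the principle that a nef and abundant line bundle with finitely generated section ring is semi-ample \cite{mourougane-russo}. The last step of its proof is a version of Shokurov's negativity lemma for very exceptional divisors \cite[Lemma 3.22]{shokurov}; see also \cite[Sec. 3]{birkar} and \cite{enokizono-hashizume}. We prove all of these in the form needed. The use of a two-dimensional base in part (2), which is what makes them sufficient, appears to be new in this problem.

%**********************************************************************
\section{The Torelli theorem and Beauville--Mukai systems}
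\label{sec-background}
%**********************************************************************

\subsection{The pairing}
Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$. The following facts can be found in \cite[Sec. 1]{huybrechts-basic}. A line bundle on $X$ is determined by its first Chern class. The space $H^{1,1}(X,\RR)$ is the orthogonal complement of $H^{2,0}(X)$ in $H^2(X,\RR)$, and it has signature $(1,b_2(X)-3)$. Its classes of positive square form two connected components, and the one containing the K\"ahler classes is the {\em positive cone}. A non-zero isotropic class in $H^{1,1}(X,\RR)$ lies on the boundary of the positive cone exactly when it pairs positively with a K\"ahler class. Two non-proportional classes on this boundary pair positively with each other.

There is a constant $c_X>0$ such that any $x_1,\dots,x_{2n}\in H^2(X,\CC)$ satisfy the {\em Fujiki relation}
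\begin{equation}
\label{eq-fujiki}
\int_X x_1\cdots x_{2n} \ = \ c_X\sum \ \prod_{\{i,j\}}(x_i,x_j).
\end{equation}
The sum runs over the partitions of $\{1,\dots,2n\}$ into pairs, and the product over the pairs of the partition. In particular, a K\"ahler class pairs positively with every non-zero effective divisor.

\subsection{Hodge isometries and effective cycles}
A bimeromorphic map $\psi:M\dashrightarrow X$ of irreducible holomorphic symplectic manifolds is an isomorphism in co-dimension one, and its graph induces a Hodge isometry $\psi_*:H^2(M,\ZZ)\rightarrow H^2(X,\ZZ)$ \cite[Lemma 2.6]{huybrechts-basic}. Denote by $\tL$ the even unimodular lattice of signature $(4,20)$.

\begin{thm}
\label{thm-torelli}
{\rm (Huybrechts, Markman, Verbitsky)}
\begin{enumerate}
\item
\label{item-orbit}
Each manifold $X$ of $K3^{[n]}$-type carries a distinguished $O(\tL)$-orbit $\iota_X$ of primitive isometric embeddings $H^2(X,\ZZ)\hookrightarrow\tL$, and parallel transport in families preserves these orbits. The orthogonal complement of the image is generated by a class of square $2n-2$.
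\item
\label{item-cycle}
Let $M$ and $X$ be of $K3^{[n]}$-type. Let $\phi:H^2(M,\ZZ)\rightarrow H^2(X,\ZZ)$ be a Hodge isometry which preserves the positive cones and satisfies $\iota_X\circ\phi=\iota_M$. Then
\[
\phi \ = \ \psi_*+[\Gamma]_*
\]
for a bimeromorphic map $\psi:M\dashrightarrow X$ and an effective, possibly zero, cycle $\Gamma$ of dimension $2n$ in $M\times X$.
\end{enumerate}
\end{thm}

Part (\ref{item-orbit}) is \cite[Cor. 9.5 and Theorem 9.8]{markman-survey}. In part (\ref{item-cycle}) the isometry $\phi$ is orientation preserving, so it is a parallel transport operator by \cite[Theorem 9.8]{markman-survey}. Verbitsky's theorem \cite{verbitsky,huybrechts-bourbaki} then says that $M$ and $X$, marked compatibly with $\phi$, are equal or inseparable points of the marked moduli space. For such points the decomposition of $\phi$ is \cite[Theorem 4.3 and its proof]{huybrechts-basic}, restated in \cite[Theorem 3.2]{markman-survey}.

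\subsection{Moduli spaces of sheaves supported on curves}
Let $S$ be a projective $K3$ surface. Write the elements of $H^*(S,\ZZ)=H^0\oplus H^2\oplus H^4$ as triples, and set
\[
((r,c,e),(r',c',e')) \ := \ c\cdot c'-re'-r'e.
\]
With this pairing $H^*(S,\ZZ)$ is isometric to $\tL$. Fix a primitive vector $w=(0,c,e)$, where $c$ is a nef divisor class, $c^2=2n-2$, and $e\neq 0$. For an ample class $H$, let $M_H(w)$ be the moduli space of $H$-stable pure one-dimensional sheaves $F$ on $S$ with $c_1(F)=c$ and $\chi(F)=e$.

\begin{thm}
\label{thm-moduli}
{\rm (\cite{mukai}, \cite[Theorem 8.1]{yoshioka-abelian}, \cite[Sec. 3]{yoshioka-FM}, \cite[Theorem 1.14]{markman-constraints})}
For generic $H$, the space $M:=M_H(w)$ is a projective manifold of $K3^{[n]}$-type, and Mukai's homomorphism $\theta:w^\perp\rightarrow H^2(M,\ZZ)$ is a Hodge isometry. The composite of $\theta^{-1}$ with any isometry $H^*(S,\ZZ)\rightarrow\tL$ lies in $\iota_M$.
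\end{thm}

The homomorphism $\theta$ is defined by a universal sheaf $\F$ on $S\times M$, which may be twisted. From the definition we need only that $\theta(0,0,1)$ is the first Chern class of the derived restriction of $\F$ to $\{x\}\times M$, for $x\in S$.

As $c$ is nef and big, $|c|\cong\PP^n$. Sending a sheaf to its Fitting support defines the {\em Beauville--Mukai system} $f_M:M\rightarrow|c|$. Set $B:=f_M^*\OO(1)$. The next lemma is well known (compare \cite[Example 3.1]{markman-lagrangian}).

\begin{lem}
\label{lemma-BM}
We have $c_1(B)=\theta(0,0,1)$, and $\bigoplus_{k\geq 0}H^0(M,B^k)$ is a polynomial ring on $n+1$ generators of degree one.
\end{lem}

\begin{proof}
The sheaf $\F$ has a locally free resolution $0\rightarrow F_1\rightarrow F_0\rightarrow\F\rightarrow 0$. The determinant of $F_1\rightarrow F_0$ cuts out the pullback of the universal curve in $S\times|c|$. Hence $\det F_0\otimes\det F_1^{-1}$ restricts to $B$ on $\{x\}\times M$, which is the first assertion. Thus $c_1(B)$ is nef, isotropic and non-zero. By (\ref{eq-fujiki}) we get $c_1(B)^n\neq 0$, so $f_M$ is surjective.

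It remains to show that the fiber over a general curve $C\in|c|$ is connected, for then $(f_M)_*\OO_M=\OO_{|c|}$. If $C$ is smooth and irreducible, the fiber is a component of $\Pic(C)$. Otherwise $C=R+C_1+\dots+C_n$, where the $C_i$ are distinct smooth fibers of an elliptic pencil and $R$ is a section \cite{saint-donat}, \cite[Ch. 2]{huybrechts-K3}. Every node of $C$ is then separating, so a stable sheaf $F$ with support $C$, being indecomposable, is a line bundle on $C$. Let $d_i$ be its degree on $C_i$. Stability, applied to the subsheaf $F|_{C_i}(-R)$ and the quotient $F|_{C_i}$, gives
\[
d_i-1 \ < \ e\,\frac{H\cdot C_i}{H\cdot c} \ < \ d_i.
\]
This determines each $d_i$, and $\chi(F)=e$ determines the degree on $R$. Stability of a line bundle depends only on these degrees, so the fiber is again one component of $\Pic(C)$.
\end{proof}

%**********************************************************************
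\section{The section ring of a two-parameter family}
\label{sec-family}
%**********************************************************************

Let $X$ and $L$ be as in Theorem \ref{thm-main}. Set $\alpha:=c_1(L)$ and $\Lambda:=H^2(X,\ZZ)$. An embedding in the orbit $\iota_X$ identifies $\Lambda$ with $v^\perp\subset\tL$, where $v$ is primitive and $(v,v)=2n-2$. We write $\alpha^\perp$ for the orthogonal complement of $\alpha$ in $\Lambda$.

\subsection{The choice of the family}
\label{sec-choice}
By the local Torelli theorem, the base of the universal deformation of $(X,L)$ is a neighborhood of the period of $X$ in the $20$-dimensional manifold
\[
\Omega_{\alpha^\perp} \ := \ \{[\sigma]\in\PP(\alpha^\perp\otimes\CC) \ : \ (\sigma,\sigma)=0, \ (\sigma,\bar\sigma)>0\}
\]
\cite[Sec. 1]{huybrechts-basic}. Let $q:\Omega_{\alpha^\perp}\rightarrow\PP((\alpha^\perp/\ZZ\alpha)\otimes\CC)$ be the linear projection. The kernel of its differential is one-dimensional. We may thus choose a small embedded two-dimensional ball $T$, whose center $0$ is the period of $X$, such that
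\begin{equation}
\label{eq-injective}
q \ \mbox{ is injective on } \ T.
\end{equation}
Let $\pi:\X\rightarrow T$ and $\LB$ be the family and the line bundle over $T$, with fibers $(X_t,L_t)$. Parallel transport identifies $H^2(X_t,\ZZ)$ with $\Lambda$. Under this identification $c_1(L_t)=\alpha$, and the inclusion $\Lambda\subset\tL$ belongs to $\iota_{X_t}$. Let $\sigma_t\in\Lambda\otimes\CC$ be a generator of $H^{2,0}(X_t)$ depending holomorphically on $t$.

Fix a K\"ahler class $\omega$ on $X$. As $\alpha$ is nef and non-zero, $(\omega,\alpha)>0$ and the class $\kappa:=\omega+(\omega,\alpha)\alpha$ is K\"ahler. We have $(\kappa,\alpha)=(\omega,\alpha)$ and $(\kappa,\kappa)=(\omega,\omega)+2(\kappa,\alpha)^2$. A K\"ahler class extends to a continuous family of K\"ahler classes on the nearby fibers \cite[Theorem 15]{kodaira-spencer}. After shrinking $T$, every $X_t$ therefore has a K\"ahler class $\kappa_t$ with
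\begin{equation}
\label{eq-kappa}
(\kappa_t,\alpha)>0 \qquad\mbox{and}\qquad (\kappa_t,\kappa_t)>2(\kappa_t,\alpha)^2.
\end{equation}
We do not need to know whether $L_t$ is nef for $t\neq 0$.

\subsection{Beauville--Mukai points}

\begin{defi}
A point $t\in T$ is a {\em Beauville--Mukai point} if some $\gamma\in\tL$ satisfies $(\gamma,\alpha)=-1$ and $(\gamma,\sigma_t)=0$.
\end{defi}

\begin{lem}
\label{lemma-density}
The image of every non-constant holomorphic map from a disc to $T$ contains a Beauville--Mukai point. Hence so does every non-empty open subset of $T$, and every analytic curve in such a subset.
\end{lem}

\begin{proof}
Let $\zeta$ be the coordinate on the disc and $\sigma(\zeta)$ the pullback of $\sigma_t$. We first find a real class $z\in\alpha^\perp\otimes\RR$ such that $(z,\sigma(\zeta))$ vanishes at $\zeta=0$, but not identically. If there were none, then every real class orthogonal to $\alpha$ and $\sigma(0)$ would be orthogonal to all $\sigma(\zeta)$. We could then write
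\[
\sigma(\zeta)=a_1(\zeta)\,\sigma(0)+a_2(\zeta)\,\overline{\sigma(0)}+a_3(\zeta)\,\alpha
\]
with holomorphic coefficients and $a_1(0)=1$. Since $\sigma(\zeta)$ is isotropic, $a_1a_2=0$, and so $a_2=0$. Then $q$ would be constant along the disc, contrary to (\ref{eq-injective}).

The class $\alpha$ is primitive in the unimodular lattice $\tL$, so $(\gamma_0,\alpha)=-1$ for some $\gamma_0\in\tL$. Choose integral classes $z_j\in\alpha^\perp$ with $z_j/j\rightarrow z$, and set $\gamma_j:=\gamma_0+z_j$. Then $(\gamma_j,\alpha)=-1$, and the functions $(\gamma_j,\sigma(\zeta))/j$ converge locally uniformly to $(z,\sigma(\zeta))$. By Hurwitz's theorem they have a zero for large $j$.
\end{proof}

\begin{lem}
\label{lemma-section-ring}
If $t$ is a Beauville--Mukai point, then $\bigoplus_{k\geq 0}H^0(X_t,L_t^k)$ is a polynomial ring on $n+1$ generators of degree one.
\end{lem}

\begin{proof}
\underline{Step 1:} We construct a Beauville--Mukai system with the period of $X_t$, following \cite[Sec. 5.1]{markman-lagrangian}. The two conditions on $\gamma$ are unaffected by adding multiples of $v$ and $\alpha$. Adding $v$ if necessary, we arrange $(\gamma,v)\neq 0$. Adding $\frac{1}{2}(\gamma,\gamma)\alpha$, we also arrange $(\gamma,\gamma)=0$. The orthogonal complement of $\{\alpha,\gamma\}$ in $\tL$ is even and unimodular of signature $(3,19)$, and its complexification contains $\sigma_t$. By the surjectivity of the period map for $K3$ surfaces, there are a $K3$ surface $S$ and an isometry $\eta:H^*(S,\ZZ)\rightarrow\tL$ with
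\[
\eta(1,0,0)=\gamma,\qquad \eta(0,0,1)=\alpha,\qquad \eta(H^{2,0}(S))=\CC\sigma_t.
\]
Since $v$ is orthogonal to $\alpha$ and $\sigma_t$, the primitive vector $w:=\eta^{-1}(v)$ has the form $(0,c,e)$, where $c$ is a divisor class, $c^2=2n-2>0$, and $e=-(\gamma,v)\neq 0$. In particular, $S$ is projective. Changing $\eta$ on $H^2(S,\ZZ)$ by a sign and by reflections in $(-2)$-curves, we may assume that $c$ is nef \cite[Ch. 8, Sec. 2]{huybrechts-K3}.

Let $M=M_H(w)$ and $B$ be as in Theorem \ref{thm-moduli} and Lemma \ref{lemma-BM}. Then
\[
\phi:=\eta\circ\theta^{-1} \ : \ H^2(M,\ZZ)\longrightarrow v^\perp=H^2(X_t,\ZZ)
\]
is a Hodge isometry with $\iota_{X_t}\circ\phi=\iota_M$ and $\phi(c_1(B))=\alpha$. It preserves the positive cones, because $c_1(B)$ and $\alpha$ lie on their boundaries. Write $\phi=\psi_*+[\Gamma]_*$ as in Theorem \ref{thm-torelli}.

\underline{Step 2:} We show that the integral isotropic class $\mu:=\psi_*c_1(B)$ equals $\alpha$. The system $|B|$ is base point free, so it has a member $D$ such that $D\times X_t$ contains no component of $\Gamma$. The class $\alpha-\mu=[\Gamma]_*c_1(B)$ is represented by the push-forward of $\Gamma\cdot(D\times X_t)$, which is effective or zero. The class $\mu$ is represented by the strict transform of $D$. Hence
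\begin{equation}
\label{eq-mu}
0<(\kappa_t,\mu)\leq(\kappa_t,\alpha).
\end{equation}
Suppose that $\mu$ is not proportional to $\alpha$. Then $(\alpha,\mu)$ is a positive integer, and the plane spanned by $\alpha$ and $\mu$ has a negative definite orthogonal complement in $H^{1,1}(X_t,\RR)$. The square of $\kappa_t$ is at most that of its projection to this plane:
\[
(\kappa_t,\kappa_t) \ \leq \ \frac{2(\kappa_t,\alpha)(\kappa_t,\mu)}{(\alpha,\mu)} \ \leq \ 2(\kappa_t,\alpha)^2.
\]
This contradicts (\ref{eq-kappa}). So $\mu$ is an integer multiple of the primitive class $\alpha$, and (\ref{eq-mu}) gives $\mu=\alpha$.

Thus $\psi$ is an isomorphism in co-dimension one which takes $B$ to $L_t$. It identifies their section rings, and Lemma \ref{lemma-BM} applies.
\end{proof}

\subsection{The relative section ring}

\begin{prop}
\label{prop-polynomial}
The sheaf $\pi_*\LB$ is locally free of rank $n+1$, and the multiplication map $m_k:\Sym^k\pi_*\LB\rightarrow\pi_*\LB^k$ is an isomorphism for every $k\geq 0$.
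\end{prop}

\begin{proof}
The sheaf $\R_k:=\pi_*\LB^k$ is coherent and torsion free. Its sections extend across points of $T$ by Hartogs' theorem, since the fibers of $\pi$ have co-dimension two in $\X$. So $\R_k$ is reflexive, and a reflexive sheaf on a smooth surface is locally free \cite[Ch. II, Sec. 1.1]{OSS}.

Let $T_k\subset T$ be the set where $h^0(X_t,L_t^k)$ takes its minimum. By Grauert's semi-continuity and base change theorems \cite[Ch. III]{banica-stanasila}, the set $T_k$ is open, and the fiber of $\R_k$ at any $t\in T_k$ is $H^0(X_t,L_t^k)$. Lemma \ref{lemma-density} provides a Beauville--Mukai point in $T_k$. By Lemma \ref{lemma-section-ring} the minimum is therefore $\binom{n+k}{n}$, and {\em every} Beauville--Mukai point lies in $T_k$.

Consequently, $m_k$ is a homomorphism between vector bundles of the same rank, and it is an isomorphism at every Beauville--Mukai point. If $\det(m_k)$ vanished somewhere, it would vanish along a curve. That curve would contain a Beauville--Mukai point, by Lemma \ref{lemma-density}. Hence $\det(m_k)$ has no zero.
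\end{proof}

\begin{rem}
The dimension of $T$ was used twice. Over a disc, $\det(m_k)$ could vanish at the center alone. Over a base of dimension three or more, a reflexive sheaf need not be locally free. Note also that we have not yet identified the fiber of $\R_k$ at $0$ with $H^0(X,L^k)$. The next section does not assume such an identification.
\end{rem}

%**********************************************************************
\section{A criterion for base point freeness}
\label{sec-criterion}
%**********************************************************************

The symplectic form plays no role in this section. Let $\pi:\X\rightarrow T$ be a proper holomorphic submersion onto a ball with center $0$, whose fibers $X_t$ are connected K\"ahler manifolds of dimension $2n$. Let $\LB$ be a line bundle on $\X$ whose restriction to $X_0$ is nef. Set $\alpha:=c_1(\LB)$, and fix a K\"ahler class $\omega$ on $X_0$. The inclusion of each fiber in $\X$ is a homotopy equivalence, so we may regard $\omega$ as a cohomology class on $\X$ and on every $X_t$.

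The following specialization argument is standard; see \cite[Sec. 5]{demailly-paun}.

\begin{lem}
\label{lemma-specialization}
There is a countable union $N$ of closed analytic subsets of $T$, with $0\notin N$, such that for $t\notin N$ every non-zero effective $k$-cycle $Z$ on $X_t$ satisfies
\[
\int_Z\omega^k>0 \qquad\mbox{and}\qquad \int_Z\alpha^j\omega^{k-j}\geq 0 \quad (0\leq j\leq k).
\]
\end{lem}

\begin{proof}
Let $\xi\in H_{2k}(\X,\ZZ)$. The non-zero effective cycles of class $\xi$ in the fibers of $\pi$ form a union of connected components of the relative cycle space \cite{barlet}. Their volumes, with respect to a local continuous family of K\"ahler forms on the fibers, depend only on $\xi$ and $t$ and are locally bounded on $T$. By Bishop's compactness theorem this space of cycles is proper over $T$. Its image $T_\xi$ is thus a closed analytic subset.

Let $N$ be the union of those $T_\xi$ which do not contain $0$. If $t\notin N$, then $Z$ is homologous to a non-zero effective cycle on $X_0$. On $X_0$ the inequalities hold, since $\omega$ is K\"ahler and $\alpha$ is a limit of K\"ahler classes.
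\end{proof}

\begin{prop}
\label{prop-free}
Let $s_0,\dots,s_n$ be sections of $\LB$, such that for each $k\geq 0$ their monomials of degree $k$ form a basis of the $\OO_T$-module $\pi_*\LB^k$. Assume that $\int_{X_0}\alpha^{n+1}\omega^{n-1}=0$. Then the $s_i$ have no common zero on $X_0$, and the morphism $(s_0:\dots:s_n):X_0\rightarrow\PP^n$ is surjective with connected fibers.
\end{prop}

\begin{proof}
Set $P:=\PP^n\times T$. Let $Y$ be the normalization of the blow-up of $\X$ along the base ideal of $s_0,\dots,s_n$. This blow-up is the graph in $\X\times\PP^n$ of the meromorphic map defined by the $s_i$. We get proper morphisms
\[
p:Y\rightarrow\X \qquad\mbox{and}\qquad g:Y\rightarrow P
\]
over $T$, and $p$ is finite on each fiber of $g$. The base ideal defines an effective Cartier divisor $E$ on $Y$. Its support is the inverse image of the common zero locus of the $s_i$, and
\begin{equation}
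\label{eq-E}
p^*\LB \ \cong \ g^*\OO_P(1)\otimes\OO_Y(E).
\end{equation}

\underline{Step 1:} We show that
\begin{equation}
\label{eq-direct-image}
\OO_P\longrightarrow \G_m:=g_*\OO_Y(mE) \quad\mbox{is an isomorphism for every } m\geq 0.
\end{equation}
Let $r:P\rightarrow T$ be the projection. For $k\geq m$ we have the homomorphisms
\[
r_*\OO_P(k)\longrightarrow r_*(\G_m(k))\hookrightarrow r_*(\G_k(k))=\pi_*\LB^k,
\]
where the equality follows from (\ref{eq-E}) and $p_*\OO_Y=\OO_\X$. The composite substitutes the $s_i$ for the homogeneous coordinates, so it is bijective by hypothesis. Hence the first arrow is bijective for all $k\geq m$. Locally over $T$, a sufficiently high twist of a coherent sheaf on $P$ is generated by its direct image \cite[Ch. IV, Sec. 2]{banica-stanasila}. Applying this to $\G_m$ and to the kernel of $\OO_P\rightarrow\G_m$, we get (\ref{eq-direct-image}). The case $m=0$ shows that $g$ is surjective with connected fibers.

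\underline{Step 2:} We show that $g(E)\neq P$. For $t$ outside a proper analytic subset of $T$, the fiber of $E$ over $t$ has dimension less than $2n$. Choose such a $t$ which is not in $N$, and let $Y_t$ be the reduced fiber of $Y$. Every component of $Y_t$ has dimension at least $2n$, so none lies in $E$. Hence $Y_t\rightarrow X_t$ is bimeromorphic, and $E$ restricts to an effective Cartier divisor on $Y_t$.

Choose $n$ general hyperplanes in $\PP^n\times\{t\}$, meeting in a point $y$. For $0\leq j\leq n$, intersect $E|_{Y_t}$ with the pullbacks of the first $j$ of them. The result is an effective, possibly zero, cycle $Z_j$ of dimension $2n-1-j$. The support of $Z_n$ is $E\cap g^{-1}(y)$. The class $h:=c_1(g^*\OO_P(1))$ satisfies $h^{n+1}=0$ and $p^*\alpha-h=c_1(\OO_Y(E))$. Therefore
\[
p^*\alpha^{n+1}=c_1(\OO_Y(E))\sum_{j=0}^n h^j\,p^*\alpha^{n-j},
\]
and so
\[
0 \ = \ \int_{X_t}\alpha^{n+1}\omega^{n-1} \ = \ \sum_{j=0}^n\int_{p_*Z_j}\alpha^{n-j}\omega^{n-1}.
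\]
By Lemma \ref{lemma-specialization} all the summands are non-negative, and the last one is positive unless $p_*Z_n=0$. As $p$ is finite on $g^{-1}(y)$, we conclude that $Z_n=0$. Thus $y\notin g(E)$.

\underline{Step 3:} We show that $g(E)$ does not meet $\PP^n\times\{0\}$. Suppose that $y_0$ lies in both. By Step 2, there is a non-zero holomorphic function $u$ on a connected neighborhood $U$ of $y_0$ which vanishes on the analytic set $g(E)\cap U$. From now on we work over $U$. Let $E_1,\dots,E_l$ be the irreducible components of $E\cap g^{-1}(U)$ which meet the compact fiber $g^{-1}(y_0)$. The union of the other components has a closed analytic image, which misses $y_0$, and we remove this image from $U$.

The function $g^*u$ vanishes to finite positive order along each $E_i$. Write
\[
\max_i \ \frac{\ord_{E_i}(E)}{\ord_{E_i}(g^*u)} \ = \ \frac{a}{b}
\]
with positive integers $a$ and $b$, and number the components so that the maximum is attained at $E_1$. On the normal space $g^{-1}(U)$, the Cartier divisor
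\[
D \ := \ a\Div(g^*u)-bE
\]
is effective and does not contain $E_1$. Now $E_1$ is irreducible and has a point over $0\notin N$. So the inverse image of $N$ in $E_1$ is a countable union of proper analytic subsets. By Baire's theorem, there is a point $x\in E_1\setminus D$ lying over some $t\notin N$. Set $y_1:=g(x)$.

We claim that $D$ is disjoint from $g^{-1}(y_1)$. This fiber is connected and is not contained in $D$. If it met $D$, then one of its irreducible components $Z$ would meet $D$ without being contained in $D$. Set $k:=\dim Z\geq 1$. Then $D\cdot Z$ is a non-zero effective $(k-1)$-cycle, and so is its push-forward to $X_t$. On the other hand, (\ref{eq-E}) gives $\OO(D)|_Z\cong p^*\LB^{-b}|_Z$. Lemma \ref{lemma-specialization} now yields
\[
0 \ < \ \int_{p_*(D\cdot Z)}\omega^{k-1} \ = \ -b\int_{p_*Z}\alpha\,\omega^{k-1} \ \leq \ 0,
\]
which is absurd. This proves the claim.

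Since $g$ is proper, $D$ vanishes over a neighborhood of $y_1$. Over that neighborhood $g^*u^{-a}$ is a section of $\OO_Y(bE)$. By (\ref{eq-direct-image}), the function $u^{-a}$ is holomorphic at $y_1$. But $y_1\in g(E)$, so $u(y_1)=0$. This contradiction completes Step 3.

It follows that the $s_i$ have no common zero on $X_0$. Hence $p$ is an isomorphism near $X_0$, and the morphism $X_0\rightarrow\PP^n$ is the restriction of $g$ over $\PP^n\times\{0\}$. By Step 1 it is surjective with connected fibers.
\end{proof}

%**********************************************************************
\section{The Lagrangian fibration}
\label{sec-proof}
%**********************************************************************

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\pi:\X\rightarrow T$ and $\LB$ be as in section \ref{sec-choice}. By Proposition \ref{prop-polynomial}, after shrinking $T$ we may choose a basis $s_0,\dots,s_n$ of $\pi_*\LB$, and its monomials of degree $k$ form a basis of $\pi_*\LB^k$ for every $k$. Since $\alpha$ is isotropic, (\ref{eq-fujiki}) gives $\int_X\alpha^{n+1}\omega^{n-1}=0$. Proposition \ref{prop-free} thus provides a surjective morphism $f:X\rightarrow\PP^n$ with connected fibers, such that $f^*\OO(1)\cong L$. By Stein factorization, $f_*\OO_X=\OO_{\PP^n}$. Hence $H^0(X,L)=H^0(\PP^n,\OO(1))$ has dimension $n+1$, the system $|L|$ is base point free, and $f$ is the morphism it defines.

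A general fiber $F$ of $f$ is a connected $n$-dimensional submanifold of class $\alpha^n$. We check that it is Lagrangian by Matsushita's computation \cite{matsushita-addendum}. If $\sigma$ is the symplectic form, then
\[
\int_F\sigma\bar\sigma\,\omega^{n-2} \ = \ \int_X\alpha^n\sigma\bar\sigma\,\omega^{n-2} \ = \ 0.
\]
Indeed, in each term of (\ref{eq-fujiki}) some copy of $\alpha$ is paired with $\alpha$, $\sigma$ or $\bar\sigma$. Represent $\omega$ by a K\"ahler form. The integrand on the left is then a positive constant times $\left|\sigma|_F\right|^2$ times the volume form of $F$. Hence $\sigma|_F=0$.
\end{proof}

\begin{rem}
\label{rem-K3}
For completeness, here is the classical argument for $n=1$. Riemann--Roch gives $h^0(X,L)\geq 2$. The moving part of $|L|$ is nef and non-zero. It is orthogonal to $\alpha$, since $\alpha$ is nef and isotropic. By the Hodge index theorem and primitivity it is a positive integer multiple of $\alpha$, so $|L|$ has no fixed part. As $\alpha^2=0$, it has no base point. The Stein factorization of the resulting morphism is a fibration $f$ over a smooth curve, which is $\PP^1$ because $b_1(X)=0$. Primitivity gives $L\cong f^*\OO(1)$, and hence $h^0(X,L)=2$.
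\end{rem}

\begin{thebibliography}{Mat3}

\bibitem[Ba]{barlet}
D. Barlet, {\em Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. 482, Springer (1975), 1--158.

\bibitem[Be]{beauville}
A. Beauville, {\em Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[Bi]{birkar}
C. Birkar, {\em Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012), 325--368.

\bibitem[BM]{bayer-macri}
A. Bayer and E. Macr\`{\i}, {\em MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014), 505--590.

\bibitem[BS]{banica-stanasila}
C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, {\em Algebraic methods in the global theory of complex spaces}, Wiley (1976).

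\bibitem[COP]{COP}
F. Campana, K. Oguiso and T. Peternell, {\em Non-algebraic hyperk\"ahler manifolds}, J. Differential Geom. 85 (2010), 397--424.

\bibitem[DP]{demailly-paun}
J.-P. Demailly and M. P\u{a}un, {\em Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

\bibitem[EH]{enokizono-hashizume}
M. Enokizono and K. Hashizume, {\em Minimal model program for log canonical pairs on complex analytic spaces}, arXiv:2404.05126.

\bibitem[EM]{engel-mauri}
P. Engel and M. Mauri, {\em Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[H1]{huybrechts-basic}
D. Huybrechts, {\em Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999), 63--113. Erratum: 152 (2003), 209--212.

\bibitem[H2]{huybrechts-bourbaki}
D. Huybrechts, {\em A global Torelli theorem for hyperk\"ahler manifolds (after M. Verbitsky)}, Ast\'erisque 348 (2012), 375--403.

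\bibitem[H3]{huybrechts-K3}
D. Huybrechts, {\em Lectures on K3 surfaces}, Cambridge University Press (2016).

\bibitem[K]{kawamata}
Y. Kawamata, {\em Pluricanonical systems on minimal algebraic varieties}, Invent. Math. 79 (1985), 567--588.

\bibitem[KS]{kodaira-spencer}
K. Kodaira and D. C. Spencer, {\em On deformations of complex analytic structures, III}, Ann. of Math. 71 (1960), 43--76.

\bibitem[M1]{markman-constraints}
E. Markman, {\em Integral constraints on the monodromy group of the hyperk\"ahler resolution of a symmetric product of a K3 surface}, Internat. J. Math. 21 (2010), 169--223.

\bibitem[M2]{markman-survey}
E. Markman, {\em A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer Proc. Math. 8 (2011), 257--322; arXiv:1101.4606.

\bibitem[M3]{markman-lagrangian}
E. Markman, {\em Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type}, in Algebraic and complex geometry, Springer Proc. Math. Stat. 71 (2014), 241--283; arXiv:1301.6584.

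\bibitem[Mar]{markushevich}
D. Markushevich, {\em Rational Lagrangian fibrations on punctual Hilbert schemes of K3 surfaces}, Manuscripta Math. 120 (2006), 131--150.

\bibitem[Mat1]{matsushita-addendum}
D. Matsushita, {\em Addendum: On fibre space structures of a projective irreducible symplectic manifold}, Topology 40 (2001), 431--432.

\bibitem[Mat2]{matsushita-deformations}
D. Matsushita, {\em On deformations of Lagrangian fibrations}, in K3 surfaces and their moduli, Progr. Math. 315 (2016), 237--243.

\bibitem[Mat3]{matsushita-isotropic}
D. Matsushita, {\em On isotropic divisors on irreducible symplectic manifolds}, Adv. Stud. Pure Math. 74 (2017), 291--312; arXiv:1310.0896.

\bibitem[MR]{mourougane-russo}
C. Mourougane and F. Russo, {\em Some remarks on nef and good divisors on an algebraic variety}, C. R. Acad. Sci. Paris S\'er. I 325 (1997), 499--504.

\bibitem[Mu]{mukai}
S. Mukai, {\em Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

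\bibitem[Og]{oguiso}
K. Oguiso, {\em Local families of K3 surfaces and applications}, J. Algebraic Geom. 12 (2003), 405--433.

\bibitem[Op1]{openai-syz}
OpenAI, {\em The strong hyperk\"ahler SYZ conjecture}, preprint (2026), github.com/openai/math.

\bibitem[Op2]{openai-base}
OpenAI, {\em Projective-space bases of Lagrangian fibrations}, preprint (2026), github.com/openai/math.

\bibitem[OSS]{OSS}
C. Okonek, M. Schneider and H. Spindler, {\em Vector bundles on complex projective spaces}, Progr. Math. 3, Birkh\"auser (1980).

\bibitem[Sa]{sawon}
J. Sawon, {\em Lagrangian fibrations on Hilbert schemes of points on K3 surfaces}, J. Algebraic Geom. 16 (2007), 477--497.

\bibitem[SD]{saint-donat}
B. Saint-Donat, {\em Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\bibitem[Sh]{shokurov}
V. V. Shokurov, {\em Prelimiting flips}, Proc. Steklov Inst. Math. 240 (2003), 75--213.

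\bibitem[SV]{SV}
A. Soldatenkov and M. Verbitsky, {\em The abundance and SYZ conjectures in families of hyperk\"ahler manifolds}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Art. 26; arXiv:2409.09142.

\bibitem[V]{verbitsky}
M. Verbitsky, {\em Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013), 2929--2986. Errata: 169 (2020), 1037--1038.

\bibitem[Y1]{yoshioka-abelian}
K. Yoshioka, {\em Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001), 817--884.

\bibitem[Y2]{yoshioka-FM}
K. Yoshioka, {\em Stability and the Fourier--Mukai transform II}, Compos. Math. 145 (2009), 112--142.

\end{thebibliography}

\end{document}
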